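\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\sM}{\mathsf M}
\newcommand{\vt}{\mathbin{\overline\otimes}}

\title[Character density for quantum $SU(3)$]
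{Character Density in the Center of the Convolution Algebra of Quantum $SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In 2017, Alaghmandan and Crann conjectured that the center of the convolution
algebra $L^1(\G)$ of a compact quantum group is the closed span of the quantum
characters. As a first test they proposed the groups $SU_q(2n+1)$, whose duals
have central property~$(T)$. We settle the case of $SU_q(3)$ affirmatively, for
every $0<q<1$. More precisely, the Fourier series of any central element of
$L^1(SU_q(3))$ is summable in norm by smooth cutoffs in
\[
 \ell(a,b)=\max(2a+b,\ a+2b),
\]
where $(a,b)$ is the highest weight. The proof identifies the norm of a central
functional with a trace norm of Hankel type and derives from it a summable form
of the zigzag estimate from strong property~$(T)$. The same argument shows that
the class of compact quantum groups satisfying the conjecture is closed under
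direct products with $SU_q(3)$. The general conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact group. The center of $L^1(K)$ consists of the integrable
class functions, and it is the closed span of the irreducible characters. There
are two short proofs: one may average over conjugations, or one may convolve with
an approximate identity made of central trigonometric polynomials. For a compact
quantum group, neither tool need be available.

Let $\G$ be a compact quantum group with irreducible unitary corepresentations
$u^\lambda$, $\lambda\in\Irr(\G)$. A functional $f\in L^1(\G)$ is central for
convolution exactly when
\[
 f(u^\lambda_{ij})=\delta_{ij}\phi(\lambda)
\]
for some function $\phi$ on $\Irr(\G)$. The minimal central idempotents
$p_\lambda\in L^1(\G)$, given by
$p_\lambda(u^\mu_{ij})=\delta_{\lambda\mu}\delta_{ij}$, are the quantum
characters up to normalization and labeling. Alaghmandan and Crann
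\cite[Section~3]{AC} conjectured that
\begin{equation}\label{eq:conjecture}
 \mathcal Z(L^1(\G))=\overline{\Span}\{p_\lambda:\lambda\in\Irr(\G)\}
\end{equation}
for every $\G$.

The known cases of \eqref{eq:conjecture} follow the two classical proofs.
Alaghmandan and Crann used averaging to treat all $\G$ of Kac type. They used
central multipliers to treat those $\G$ whose dual has the central almost
completely positive approximation property of \cite{DFY}; this covers $SU_q(2)$,
$O_F^+$ and $U_F^+$. Daws, Krajczok and Voigt later weakened the second
hypothesis to the central approximation property
\cite[Theorem~8.23 and Remark~8.24]{DKV}. In the closing remark of \cite{AC},
the groups $SU_q(2n+1)$ are put forward as the examples to examine first.

These examples lie outside both methods. They are not of Kac type. Their duals
have central property~$(T)$ by a theorem of Arano \cite[Corollary~8.9]{Arano},
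which excludes the hypothesis of \cite{DFY}, and we know of no result supplying
the weaker hypothesis of \cite{DKV}. A proof of \eqref{eq:conjecture} for them
has to exploit the centrality of the functional that is being approximated.

We give such a proof for $SU_q(3)$. To our knowledge this is the first
$q$-deformation of a simple group of higher rank for which
\eqref{eq:conjecture} has been decided. We do not decide it for $SU_q(N)$ with
$N\geq4$, or in general.

There are three steps. First, in the representation attached to the big Bruhat
cell the characters act as a $q$-Toda system in a coherent state. This gives a
formula for the norm of a central functional in terms of Hankel matrices. A
rank-one precedent is the description of radial Schur multipliers on trees by
Haagerup, Steenstrup and Szwarc \cite{HSS}. Second, a residue computation shows
that $\phi$ is nearly constant along two families of lines in the Weyl chamber.
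We join these lines by the zigzag argument of Lafforgue \cite{Lafforgue}; see
also \cite{LdlS}. Third, we truncate along the same lines. Up to an error that
tends to zero, this truncation is an average of isometries.

We now state the result. Label $\Irr(SU_q(3))$ by $\lambda=(a,b)\in\N^2$, with
$(1,0)$ the fundamental corepresentation, and put
\[
 |\lambda|=a+b,\qquad \ell(\lambda)=\max(2a+b,\ a+2b).
\]
Fix a smooth function $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$. We allow coefficients in the predual of a von Neumann algebra
$M$, and write $|\cdot|$ for the norm of $M_*$. The case $M=\C$ is the one in
\eqref{eq:conjecture}.

\begin{theorem}\label{thm:main}
Let $0<q<1$ and $\G=SU_q(3)$. Suppose that $f\in(L^\infty(\G)\vt M)_*$ satisfies
\begin{equation}\label{eq:central}
 f(u^\lambda_{ij}\otimes\,\cdot\,)=\delta_{ij}\phi(\lambda),
 \qquad \phi(\lambda)\in M_*.
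\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)]
$\displaystyle\sum_{n\geq0}q^{-n/3}\max_{\ell(\lambda)=n}|\phi(\lambda)|<\infty$.
\item[(ii)] As $R\to\infty$, the finite sums
\[
 f_R=\sum_\lambda\eta\bigl(\ell(\lambda)/R\bigr)\,p_\lambda\otimes\phi(\lambda)
\]
converge to $f$ in norm.
\end{enumerate}
Consequently, \eqref{eq:conjecture} holds for $SU_q(3)$. It also holds for
$SU_q(3)\times\HH$ whenever it holds for the compact quantum group $\HH$.
\end{theorem}

Sections~2 and~3 establish the norm formula. Section~4 extracts its leading part,
Section~5 proves (i), and Section~6 proves (ii). Section~7 records further
consequences and the limits of the method.

\section{Central functionals and the big cell}

From now on $\G=SU_q(3)$, and $f$ and $\phi$ are as in \eqref{eq:central}. We
refer to \cite{NT} for the general theory. Put
\[
 [n]=\frac{q^{-n}-q^n}{q^{-1}-q},\qquad
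 (z)_n=\prod_{j=0}^{n-1}(1-q^{2j}z)\quad(0\leq n\leq\infty).
\]
The quantum dimension of $\lambda=(a,b)$ is
\[
 d_\lambda=\frac{[a+1][b+1][a+b+2]}{[2]}\asymp q^{-2|\lambda|}.
\]
Constants implied by $\lesssim$ and $\asymp$ depend only on $q$ in Sections~2--4.
In Sections~5 and~6 they may also depend on $f$ and $\eta$.

We have $|\phi(\lambda)|\leq\lVert f\rVert$. Moreover,
\begin{equation}\label{eq:c0}
 |\phi(\lambda)|\longrightarrow0\qquad(|\lambda|\to\infty),
\end{equation}
because the functionals $h(\,\cdot\,y)\otimes\omega$ span a dense subspace of the
predual; here $h$ is the Haar state, $y\in\Pol(\G)$ and $\omega\in M_*$.

For a Hilbert space with a given orthonormal basis, let $S^1$ denote the predual
of the algebra of bounded operators tensored with $M$. Its elements are matrices
with entries in $M_*$, and we write $\lVert\cdot\rVert_1$ for its norm. It is a
Banach bimodule over the bounded scalar matrices, its norm is additive over block
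diagonal sums, and
\begin{equation}\label{eq:entries}
 \sum_i|X(\mu_i,\nu_i)|\leq\lVert X\rVert_1\leq\sum_{\mu,\nu}|X(\mu,\nu)|
\end{equation}
whenever the $\mu_i$ are distinct and the $\nu_i$ are distinct.

On $\ell^2(\N)$ put $A\epsilon_n=(1-q^{2n})^{1/2}\epsilon_{n-1}$ and
$K\epsilon_n=q^n\epsilon_n$. Let $\cH=\ell^2(\N)^{\otimes3}$, with basis
$\epsilon_{n_1n_2n_3}$, and let $A_i$, $K_i$ act on the $i$th factor. For $t$ in
the torus $T=\{t\in\T^3:t_1t_2t_3=1\}$, Soibelman's representation $\Pi_t$
\cite{Soibelman} sends the fundamental matrix $u$ to
\[
 \begin{pmatrix}A_1&-qK_1&0\\K_1&A_1^*&0\\0&0&1\end{pmatrix}
 \begin{pmatrix}1&0&0\\0&A_2&-qK_2\\0&K_2&A_2^*\end{pmatrix}
 \begin{pmatrix}A_3&-qK_3&0\\K_3&A_3^*&0\\0&0&1\end{pmatrix}
 \operatorname{diag}(t).
\]
In particular,
\begin{equation}\label{eq:generators}
\begin{aligned}
 u_{11}&\mapsto t_1(A_1A_3-qK_1A_2K_3),&
 u_{13}&\mapsto q^2t_3K_1K_2,&
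 u_{23}&\mapsto-qt_3A_1^*K_2,\\
 u_{22}&\mapsto t_2(A_1^*A_2A_3^*-qK_1K_3),&
 u_{31}&\mapsto t_1K_2K_3,&
 u_{32}&\mapsto t_2K_2A_3^*,\\
 u_{33}&\mapsto t_3A_2^*.
\end{aligned}
\end{equation}
By the formula of Reshetikhin and Yakimov \cite{RY},
\[
 h(x)=\int_T\Tr\bigl(D\,\Pi_t(x)\bigr)\,dt,
\]
where $D$ is the multiple of $K_1^2K_2^4K_3^2$ with trace one. We may therefore
regard $L^\infty(\G)$ as a von Neumann subalgebra of $B(\cH)\vt L^\infty(T)$, on
which conjugation by $D^{is}$, $s\in\R$, is the modular group.

Let $\chi_\lambda=\sum_iu^\lambda_{ii}$. In a basis that diagonalizes the modular
matrix $Q$ of $u^\lambda$, one has
$D^{-1/2}\chi_\lambda^*D^{1/2}=\sum_iQ_iu^{\lambda*}_{ii}$. The orthogonality
relations
$h(u^{\lambda*}_{ij}u^\mu_{kl})
=\delta_{\lambda\mu}\delta_{ik}\delta_{jl}Q_i^{-1}d_\lambda^{-1}$ then give
\begin{equation}\label{eq:density}
 p_\lambda(x)=d_\lambda\int_T
 \Tr\bigl(D^{1/2}\Pi_t(\chi_\lambda)^*D^{1/2}\,\Pi_t(x)\bigr)\,dt.
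\end{equation}
In particular $\lVert p_\lambda\rVert\leq d_\lambda^2$.

Let $\mathcal E\subset B(\cH)\vt L^\infty(T)$ be the span of the matrix units
multiplied by characters of $T$. The next lemma lets us compute with the Fourier
series of $f$ on $\mathcal E$, without assuming that this series converges in
norm. Its first assertion is known; see \cite{Tomatsu}.

\begin{lemma}[Matrix units]\label{lem:units}
We have $L^\infty(\G)=B(\cH)\vt L^\infty(T)$. For $x\in\mathcal E$, the numbers
$p_\lambda(x)$ decay faster than any exponential in $|\lambda|$, and
\[
 f(x\otimes\,\cdot\,)=\sum_\lambda p_\lambda(x)\phi(\lambda).
\]
\end{lemma}

\begin{proof}
Let $\Pol_n$ be the span of the coefficients of the $u^\lambda$ with
$|\lambda|\leq n$. These spaces are self-adjoint, and
$\Pol_m\Pol_n\subset\Pol_{m+n}$. The element
$y=q^{-4}u_{13}^*u_{13}u_{31}^*u_{31}\in\Pol_4$ acts as $K_1^2K_2^4K_3^2$. If $e$
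is the projection onto $\epsilon_{000}$, then
\[
 \Bigl\lVert e-\prod_{j=1}^n\frac{y-q^{2j}}{1-q^{2j}}\Bigr\rVert
 \leq\frac{q^{n(n+1)}}{(q^2)_\infty}.
\]
By \eqref{eq:generators}, $\mathcal E\subset\Span(\Pol(\G)\,e\,\Pol(\G))$. Indeed,
$u_{23}$, $u_{32}$ and $u_{33}$ produce all basis vectors from $\epsilon_{000}$,
while $u_{13}$, $u_{31}$ and their adjoints produce all characters of $T$. This
proves the first assertion.

It also shows that each $x\in\mathcal E$ has approximants $x_n\in\Pol_n$ with
$\lVert x-x_n\rVert$ decaying faster than any exponential. Since
$p_\lambda(x_n)=0$ for $|\lambda|>n$ and $\lVert p_\lambda\rVert\leq d_\lambda^2$,
the second assertion follows. Finally,
$f(x_n\otimes\cdot)=\sum_{|\lambda|\leq n}p_\lambda(x_n)\phi(\lambda)$, and
$\sum_{|\lambda|\leq n}|p_\lambda(x-x_n)|\to0$.
\end{proof}

\section{The norm formula}

Let $s_\lambda$ be the Schur functions on $T$, in variables $x_1,x_2,x_3$. They
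are orthonormal for the Weyl measure $\varpi$, and $\overline{s_\lambda}
=s_{\bar\lambda}$, where $\overline{(a,b)}=(b,a)$. For a symmetric function $g$,
put $\widehat g(\lambda)=\int g\,\overline{s_\lambda}\,d\varpi$. The
\emph{symbol} of $f$ is the $M_*$-valued functional
\[
 \tau(g)=\sum_\lambda\widehat g(\lambda)\,d_\lambda\,\phi(\lambda),
\]
defined whenever the series converges absolutely.

Put $\theta=-\overline{t_2}$ and
$V_t\epsilon_{n_1n_2n_3}=\overline{t_1}^{\,n_1}t_3^{n_2}\epsilon_{n_1n_2n_3}$. By
\eqref{eq:generators},
\begin{equation}\label{eq:toda}
 V_t^*\Pi_t(\chi_{(1,0)})V_t=B+B^*A_2+A_2^*,
 \qquad B=A_1A_3+q\bar\theta K_1K_3.
\end{equation}
The algebra of characters is generated by $\chi_{(1,0)}$ and its adjoint. Hence
$\varrho_\theta(s_\lambda)=V_t^*\Pi_t(\chi_\lambda)V_t$ defines a
$*$-representation of the symmetric trigonometric polynomials that depends only
on $\theta$. It preserves each sector
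\[
 \cH_c=\overline{\Span}\{\epsilon_{n_1n_2n_3}:n_1-n_3=c\}\qquad(c\in\Z).
\]
Let $N$ be the diagonal operator with eigenvalues $\min(n_1,n_3)+n_2$, and let
$\Omega_c$ be the basis vector of $\cH_c$ with $N=0$. On $\cH_c$, the operator $D$
equals $q^{2|c|+4N}$ times a constant independent of $c$.

\begin{lemma}[Spectral density]\label{lem:density}
Put $q_c=q^{1+|c|}$ and $E(x)=\prod_{i\neq j}(q^2x_i/x_j)_\infty$. Then
$\langle\varrho_\theta(g)\Omega_c,\Omega_c\rangle=\int g\,w^c_\theta\,d\varpi$,
where
\begin{equation}\label{eq:weight}
 w^c_\theta(x)=\frac{\kappa_c\,E(x)}
 {\prod_{j=1}^3(q_c\theta x_j)_\infty\,(q_c\theta^{-1}x_j^{-1})_\infty}
\end{equation}
and $\kappa_c\asymp1$ does not depend on $\theta$. In particular,
$w^c_\theta\asymp1$ on $T$.
\end{lemma}

\begin{proof}
From $AA^*=1-q^2K^2$, $A^*A=1-K^2$ and $AK=qKA$ one obtains
\[
 BB^*-q^2B^*B=1-q^2.
\]
Also $B\Omega_c=z\Omega_c$, where $z=q_c\bar\theta$. These two facts determine all
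$*$-moments of $B$ in the vector $\Omega_c$. The operator $A$ satisfies the same
relation, and
$\xi=\sum_mz^m(q^2)_m^{-1/2}\epsilon_m$ satisfies $A\xi=z\xi$. Hence the
$*$-moments of \eqref{eq:toda} in $\Omega_c$ are those of
\[
 Y=A\otimes1+A^*\otimes A+1\otimes A^*
\]
in the unit vector $\lVert\xi\rVert^{-1}\xi\otimes\epsilon_0$.

We use three standard facts about the Macdonald polynomials
$P_\lambda=P_\lambda(x;q^2,0)$, restricted to $T$
\cite[Chapter~VI, \S\S2, 4, 6, 9]{Macdonald}. They are orthogonal for
$E\,d\varpi$, with $\lVert P_{(a,b)}\rVert^2=(q^2)_a(q^2)_b\int E\,d\varpi$. They
satisfy the Pieri rule
\[
 s_{(1,0)}P_{(a,b)}=P_{(a+1,b)}+(1-q^{2a})P_{(a-1,b+1)}+(1-q^{2b})P_{(a,b-1)}.
\]
Finally, $\sum_mz^mP_{(0,m)}/(q^2)_m=\prod_j(z/x_j)_\infty^{-1}$ for $|z|<1$.

It follows that the isometry
$\epsilon_b\otimes\epsilon_a\mapsto P_{(a,b)}/\lVert P_{(a,b)}\rVert$ carries $Y$
to multiplication by $s_{(1,0)}$. It carries $\xi\otimes\epsilon_0$ to a fixed
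multiple of $\prod_j(z/x_j)_\infty^{-1}$. This gives \eqref{eq:weight}, with
$\kappa_c^{-1}=\lVert\xi\rVert^2\int E\,d\varpi$ and
$\lVert\xi\rVert^2=(q_c^2)_\infty^{-1}$.
\end{proof}

Write $w^c_\theta=\sum_{k\in\Z}w^c_k\theta^k$. For a symmetric function $w$, let
$\sM(\tau,w)$ be the matrix indexed by $\mu,\nu\in\N^2$ with entries
\[
 \sM(\tau,w)(\mu,\nu)=q^{2|\mu|+2|\nu|}\,\tau(w\,s_\mu s_\nu).
\]

\begin{proposition}[Norm formula]\label{prop:norm}
The series defining $\sM(\tau,w^c_k)$ converge absolutely. For each $c$ there is
$\cM^c\in L^1(\T;S^1)$ whose $k$th Fourier coefficient is $\sM(\tau,w^c_k)$, and
\[
 \lVert f\rVert\asymp\sum_{c\in\Z}q^{2|c|}\,\lVert\cM^c\rVert_{L^1(\T;S^1)}.
\]
\end{proposition}

\begin{proof}
Fix $c$ and $\theta$, and define $J:\ell^2(\N^2)\to\cH_c$ by
$J\delta_\mu=\varrho_\theta(s_\mu)\Omega_c$. Lemma~\ref{lem:density} gives
$\lVert J\xi\rVert\asymp\lVert\xi\rVert$. The operator \eqref{eq:toda} and its
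adjoint raise $N$ by at most one, and $s_\mu$ is a polynomial of degree $|\mu|$ in
$s_{(1,0)}$ and $s_{(0,1)}$. Thus $J$ maps $\Span\{\delta_\mu:|\mu|\leq n\}$ into
the subspace $\{N\leq n\}$ of $\cH_c$. The dimensions agree, so $J$ is invertible,
and both $J$ and $J^{-1}$ respect these filtrations.

The matrix entries of $z^{-N}Jz^{|\cdot|}$ are therefore polynomials in $z$, and
this operator has norm $\lVert J\rVert$ when $|z|=1$. The maximum principle,
applied also to $J^{-1}$, shows that
\[
 \widetilde J_\theta=q^{-2N}Jq^{2|\cdot|}
\]
is bounded and invertible, uniformly in $c$ and $\theta$. Each vector
$\widetilde J_\theta\delta_\mu$ has finite support, and its coordinates are
trigonometric polynomials in $\theta$.

By Lemma~\ref{lem:units}, $f$ has a density $F\in L^1(T;S^1)$ with
$\lVert F\rVert=\lVert f\rVert$. Suppose first that $f=p_\lambda$. By
\eqref{eq:density},
\[
 V_t^*F(t)V_t=d_\lambda D^{1/2}\varrho_\theta(\overline{s_\lambda})D^{1/2}.
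\]
This operator depends only on $\theta$ and is block diagonal, with blocks
$F^c(\theta)$ on $\cH_c$. Up to a fixed positive constant,
\[
 \langle F^c(\theta)\widetilde J_\theta\delta_\mu,
 \widetilde J_\theta\delta_{\bar\nu}\rangle
 =q^{2|c|+2|\mu|+2|\nu|}\,d_\lambda
 \int w^c_\theta\,s_\mu s_\nu\,\overline{s_\lambda}\,d\varpi.
\]
On taking Fourier coefficients in $t$, each of these three statements becomes a
formula for the values of $f$ on certain elements of $\mathcal E$.
Lemma~\ref{lem:units} extends them to every $f$, with absolutely convergent
series. Thus, up to a constant and a permutation of indices,
$q^{-2|c|}\widetilde J_\theta^*F^c(\theta)\widetilde J_\theta$ is the required
function $\cM^c$. The norm estimate follows from the bounds on
$\widetilde J_\theta^{\pm1}$.
\end{proof}

Only the sector $c=0$ will need detailed analysis. To handle the other sectors and
various error terms, put $r=q^{-7/4}$ and
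\[
 \lVert g\rVert_*=\sum_\lambda|\widehat g(\lambda)|\,s_\lambda(r,1,r^{-1}),
 \qquad
 \lVert\tau\rVert_*=\sup_\lambda r^{-|\lambda|}|\tau(s_\lambda)|\in[0,\infty].
\]
The first norm is submultiplicative, and $s_\lambda(r,1,r^{-1})\asymp
r^{|\lambda|}$. Since $q^2r<1$, the upper bound in \eqref{eq:entries} gives
\begin{equation}\label{eq:crude}
 \lVert\sM(\tau,w)\rVert_1\lesssim\lVert\tau\rVert_*\lVert w\rVert_*.
\end{equation}

\begin{lemma}\label{lem:charged}
We have $\sum_{c\neq0}q^{2|c|}\lVert\cM^c\rVert\lesssim\lVert\tau\rVert_*$.
\end{lemma}

\begin{proof}
For $|z|\leq q^2$, the function $\prod_j(1-zx_j)^{-1}=\sum_nz^ns_{(n,0)}$ is
within $O(|z|)$ of $1$ in the norm $\lVert\cdot\rVert_*$. The same is true with
$x_j^{-1}$ in place of $x_j$, and for $\prod_{i\neq j}(1-zx_i/x_j)$. If $c\neq0$,
then $q_c\leq q^2$. So the products in \eqref{eq:weight} converge in this norm,
uniformly in $\theta$, and $\lVert w^c_\theta\rVert_*\lesssim1$. We may assume
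$\lVert\tau\rVert_*<\infty$. Then $\cM^c(\theta)=\sM(\tau,w^c_\theta)$, and
\eqref{eq:crude} applies.
\end{proof}

\section{The constant term}

Write $w_\theta$, $w_k$ and $\cM$ for $w^0_\theta$, $w^0_k$ and $\cM^0$, and put
$\cM_k=\sM(\tau,w_k)$. We study the coefficients with $k\geq0$. The others are
obtained by symmetry: since $w_{-k}(x)=w_k(x^{-1})$,
\begin{equation}\label{eq:mirror}
 \sM(\tau,w_{-k})(\mu,\nu)=\sM(\check\tau,w_k)(\bar\mu,\bar\nu),
 \qquad\check\tau(s_\lambda)=\tau(s_{\bar\lambda}).
\end{equation}
The arguments below use only \eqref{eq:c0} and the fact that the $\cM_k$ are the
Fourier coefficients of an element of $L^1(\T;S^1)$. They therefore apply to
$\check\tau$ as well.

For a function $g$ that is symmetric in $x_2,x_3$, put
\[
 I(g)=\sum_{j=1}^3\frac{g(x_j,x_{j'},x_{j''})}{(1-x_{j'}/x_j)(1-x_{j''}/x_j)},
 \qquad\{j,j',j''\}=\{1,2,3\}.
\]
The map $I$ is linear over the symmetric functions. Let
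$y_b=\sum_{i=0}^bx_2^{-i}x_3^{i-b}$ for $b\geq0$. By the Weyl character formula,
$I(x_1^ay_b)=s_{(a,b)}$ for $a\geq0$. For $a<0$, the function $I(x_1^ay_b)$ is $0$
or $\pm s_\lambda$ with $|\lambda|\leq\max(|a|,b)$. Hence, writing
\[
 \tau(a,b)=\tau(I(x_1^ay_b)),\qquad
 \lVert(a,b)\rVert=\max(|a|,b,|a+b|)\qquad(a\in\Z,\ b\geq0),
\]
we have
\begin{equation}\label{eq:growth}
 |\tau(a,b)|\lesssim\lVert f\rVert\,q^{-2\lVert(a,b)\rVert},
 \qquad
 |\tau(a,b)|\leq\lVert\tau\rVert_*\,r^{\lVert(a,b)\rVert}.
\end{equation}
The Clebsch--Gordan rule and the branching rule from $SU(3)$ to $U(2)$ read
\begin{align}
 y_ny_{n'}&=\sum_{l=0}^{\min(n,n')}x_1^l\,y_{n+n'-2l},\label{eq:CG}\\
 s_{(a,b)}&=\sum_{i=0}^a\sum_{j=0}^bx_1^{a-2i-j}\,y_{b+i-j}.\label{eq:branching}
\end{align}

Put $z^2=x_2/x_3$ and $U_b=(z^{b+1}-z^{-b-1})/(z-z^{-1})$, so that
$y_b=x_1^{b/2}U_b$. Define
\[
 E_1=(q^2z^2)_\infty(q^2z^{-2})_\infty=\sum_{m\in\Z}e_mz^{2m}.
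\]
This function is holomorphic for $z\neq0$, and $e_m=e_{-m}$. Using
$U_{-b-2}=-U_b$, we obtain
\begin{equation}\label{eq:E1}
 E_1U_b=\sum_{m\geq-b/2}e_{b,m}U_{b+2m},\qquad
 E_1y_b=\sum_{m\geq-b/2}e_{b,m}\,x_1^{-m}y_{b+2m},
\end{equation}
where $e_{b,m}=e_m-e_{m+b+1}$. These coefficients decay faster than any
exponential in $|m|$, uniformly in $b$. In particular,
$|e_{b,m}|\lesssim q^{8|m|}$.

\begin{lemma}[Residue identity]\label{lem:residue}
Let $\Phi_k=I(x_1^kE_1)$. There is a constant $c_0>0$ such that
\begin{equation}\label{eq:residue}
 w_k+q^{2k+3}w_{k+3}=c_0\,q^k\Phi_k\qquad(k\geq0).
\end{equation}
Moreover, $\lVert w_k\rVert_*\lesssim(qr)^k$ for $k\geq0$.
\end{lemma}

\begin{proof}
Fix $x\in T$ with distinct coordinates. The function $w_\theta(x)$ is meromorphic
in $\theta\neq0$, and \eqref{eq:weight} gives
\[
 w_{q^{-2}\theta}=w_\theta\prod_j\frac{1-q/(\theta x_j)}{1-\theta x_j/q}
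 =-q^3\theta^{-3}w_\theta.
\]
So the integral of $w_\theta\,\theta^{-k-1}d\theta/2\pi i$ equals $w_k$ over
$|\theta|=1$, and equals $-q^{2k+3}w_{k+3}$ over $|\theta|=q^{-2}$. The poles
between the two circles are the points $\theta=(qx_j)^{-1}$. The residue theorem
gives
\[
 w_k+q^{2k+3}w_{k+3}=\frac{\kappa_0}{(q^2)_\infty^2}\sum_j
 \frac{(qx_j)^kE(x)}{\prod_{i\neq j}(x_i/x_j)_\infty(q^2x_j/x_i)_\infty}.
\]
Cancelling common factors yields \eqref{eq:residue}.

The $w_k$ are uniformly bounded on $T$, so iteration gives
\[
 w_k=c_0\sum_{n\geq0}(-1)^nq^{3n(n+1)+(2n+1)k}\,\Phi_{k+3n}.
\]
By \eqref{eq:E1}, $\lVert\Phi_k\rVert_*\lesssim r^k$. The last assertion follows.
\end{proof}

Put $G_k=q^k\sM(\tau,\Phi_k)$ for $k\geq0$, so that
\begin{equation}\label{eq:GM}
 c_0G_k=\cM_k+q^{2k+3}\cM_{k+3}.
\end{equation}
For $k\in\Z$, define a matrix indexed by $n,n'\in\N$ by
\[
 H_k(n,n')=q^{k+2n+2n'}\,\tau\bigl(I(x_1^kE_1y_ny_{n'})\bigr).
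\]
The useful feature of $H_k$ is its homogeneity. By \eqref{eq:CG} and
\eqref{eq:E1}, the entry $H_k(n,n')$ involves only values $\tau(a,b)$ on the
single line $2a+b=2k+n+n'$. The next two lemmas pass from $\cM$ to the $H_k$ and
back.

\begin{lemma}\label{lem:lower}
For $k\geq2$ we have $H_k\in S^1$, and $\lVert H_k\rVert_1\to0$ as $k\to\infty$.
Moreover, the sequence
\[
 \gamma_b=\sup_{a\geq2}q^{a+2b}\bigl|\tau(I(x_1^aE_1y_b))\bigr|
 \qquad(b\geq0)
\]
is summable.
\end{lemma}

\begin{proof}
Put $G'_k(n,n')=G_k((0,n),(0,n'))$, and interpret entries with a negative index as
zero. By \eqref{eq:branching}, $y_n=s_{(0,n)}-x_1^{-1}s_{(0,n-1)}$. Thus, for
$k\geq2$,
\begin{multline}\label{eq:HG}
 H_k(n,n')=G'_k(n,n')-q^3G'_{k-1}(n-1,n')\\
 -q^3G'_{k-1}(n,n'-1)+q^6G'_{k-2}(n-1,n'-1).
\end{multline}
The first assertion follows from \eqref{eq:GM} and the Riemann--Lebesgue lemma in
$L^1(\T;S^1)$.

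Let $m(n,n')$ be the $L^1$-norm of the entry of $\cM$ at $((0,n),(0,n'))$. Then
$\sup_k|G'_k(n,n')|\lesssim m(n,n')$, and \eqref{eq:entries} gives
\[
 \sum_{|n-n'|\leq2}m(n,n')\leq5\lVert\cM\rVert.
\]
By \eqref{eq:HG}, the numbers $\sup_{k\geq2}|H_k(n,n')|$ are summable over
$|n-n'|\leq1$. Now take $n=\lceil b/2\rceil$ and $n'=\lfloor b/2\rfloor$. By
\eqref{eq:CG},
\[
 q^{a+2b}\tau(I(x_1^aE_1y_b))=H_a(n,n')-q^3H_{a+1}(n-1,n'-1).
\]
Hence $\gamma$ is summable.
\end{proof}

For a triple of integers $\pi=(a,i,j)$ with $0\leq i\leq a$ and $j\geq0$, put
\[
 v_\pi=a+3j,\qquad m_\pi=a-2i-j.
\]
Let $W_\pi:\ell^2(\N^2)\to\ell^2(\N)$ be the partial isometry that sends
$\delta_{(a,b)}$ to $\delta_{b+i-j}$ for $b\geq j$ and kills all other basis
vectors. Note that $\sum_\pi(1+v_\pi)^2q^{v_\pi}<\infty$. For $k\geq0$, define
\begin{equation}\label{eq:Gcirc}
 G_k^\circ=\sum_{\substack{\pi,\pi'\\k+m_\pi+m_{\pi'}\geq2}}
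 q^{v_\pi+v_{\pi'}}\,W_\pi^*H_{k+m_\pi+m_{\pi'}}W_{\pi'}.
\end{equation}
This series converges in $S^1$ by Lemma~\ref{lem:lower}.

\begin{lemma}\label{lem:upper}
We have
$\sum_{k\geq0}\lVert\cM_k-c_0G_k^\circ\rVert_1\lesssim\lVert\tau\rVert_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:GM}, \eqref{eq:crude} and Lemma~\ref{lem:residue},
\[
 \sum_{k\geq0}\lVert\cM_k-c_0G_k\rVert_1
 \lesssim\lVert\tau\rVert_*\sum_{k\geq0}(q^3r)^k\lesssim\lVert\tau\rVert_*.
\]
It remains to compare $G_k$ with $G_k^\circ$. The branching rule says that
\[
 q^{2|\mu|}s_\mu=\sum q^{v_\pi}(qx_1)^{m_\pi}q^{2n}y_n,
\]
where the sum is over the pairs $(\pi,n)$ with $W_\pi\delta_\mu=\delta_n$.
Therefore $G_k$ is given, entry by entry, by the sum \eqref{eq:Gcirc} without the
restriction on $\pi,\pi'$.

Put $S=|\mu|+|\nu|$. The entry $(G_k-G_k^\circ)(\mu,\nu)$ is a sum of at most
$(1+S)^4$ terms
\[
 q^{k+2S}\,\tau(I(x_1^\alpha E_1y_ny_{n'})),
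 \qquad -S\leq\alpha\leq1,\quad n+n'\leq S.
\]
For $0\leq l\leq\min(n,n')$ we have
$\lVert(\alpha+l,n+n'-2l)\rVert\leq S+1$. By \eqref{eq:CG}, \eqref{eq:E1} and
\eqref{eq:growth}, it follows that
\[
 |(G_k-G_k^\circ)(\mu,\nu)|\lesssim
 \lVert\tau\rVert_*\,q^k(1+S)^5(q^2r)^S.
\]
This is summable over $k$, $\mu$ and $\nu$.
\end{proof}

\section{The zigzag estimate}

Let $\gamma$ and $\check\gamma$ be the sequences that Lemma~\ref{lem:lower}
attaches to $\tau$ and $\check\tau$. Put
\[
 \beta_j=q^{j/4}+\sum_{i\geq0}q^{|i-j|/4}(\gamma_i+\check\gamma_i)
 \qquad(j\geq0).
\]
Then $\beta$ is summable, and $\beta_i\leq q^{-|i-j|/4}\beta_j$ for all $i,j$.

\begin{proposition}\label{prop:moves}
For $(a,b)\in\N^2$,
\begin{align}
 |\phi(a,b)-\phi(a-1,b+2)|&\lesssim q^a(\beta_b+q^a)\qquad(a\geq1),
 \label{eq:moveA}\\
 |\phi(a,b)-\phi(a+2,b-1)|&\lesssim q^b(\beta_a+q^b)\qquad(b\geq1).
 \label{eq:moveB}
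\end{align}
\end{proposition}

\begin{proof}
By symmetry it suffices to prove \eqref{eq:moveA}. Put $n=2a+b$. In this proof
the indices $i,j$ are nonnegative and congruent to $n$ modulo $2$. Put
$\sigma_j=\tau((n-j)/2,j)$. By \eqref{eq:growth},
\[
 |\sigma_j|\lesssim q^{-n-j}\quad(j\leq n),\qquad
 |\sigma_j|\lesssim q^{-2j}\quad(j\geq n).
\]
Let $\sigma$ be the functional with $\sigma(U_j)=\sigma_j$ for $j\leq n$ and
$\sigma(U_j)=0$ for $j>n$. It is integration against a trigonometric polynomial on
$|z|=1$, so we may apply it termwise to uniformly convergent series.

We claim that
\begin{equation}\label{eq:sigmaE}
 |\sigma(E_1U_j)|\lesssim\gamma_j\,q^{-(n+3j)/2}+q^{-2n+3|n-j|}.
\end{equation}
If $j\leq n-4$, the definition of $\gamma_j$ gives
$|\sum_me_{j,m}\sigma_{j+2m}|\leq\gamma_jq^{-(n+3j)/2}$. The terms omitted by
$\sigma$ contribute at most a constant times
\[
 \sum_{2m>n-j}q^{6m}q^{-2j-4m}\lesssim q^{n-3j}.
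\]
If $j>n-4$, then
$|\sigma(E_1U_j)|\lesssim q^{-2n}\sum_{2m\leq n-j}q^{6|m|}$. This proves
\eqref{eq:sigmaE}.

Next we divide out all but the first factors of $E_1$. Write
\[
 E_1=-q^2\,\Lambda\,(q^4z^2)_\infty(q^4z^{-2})_\infty,
 \qquad\Lambda=z^2+z^{-2}-q^2-q^{-2}.
\]
The reciprocal of $(q^4z^2)_\infty(q^4z^{-2})_\infty$ has simple poles at
$z^2=q^{\pm4}$ and none closer to the unit circle. Its coefficient of $z^{2m}$ is
therefore $O(q^{4|m|})$. Thus $\Lambda U_j=\sum_ic_{ji}E_1U_i$ with
$|c_{ji}|\lesssim q^{2|i-j|}$. For $j\leq n$, \eqref{eq:sigmaE} now gives
\begin{equation}\label{eq:sigmaL}
 |\sigma(\Lambda U_j)|\lesssim\beta_j\,q^{-(n+3j)/2}+q^{-2j}.
\end{equation}

The relations $\Lambda U_j=U_{j+2}+U_{j-2}-(q^2+q^{-2})U_j$ and
$[j+3]+[j-1]=(q^2+q^{-2})[j+1]$ yield the telescoping identity
\[
 [b+1]U_{b+2}-[b+3]U_b=\sum_{j\leq b}[j+1]\,\Lambda U_j.
\]
Since $a\geq1$, we have $b+2\leq n$. Applying $\sigma$ and using
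\eqref{eq:sigmaL}, we obtain
\[
 \bigl|[b+1]\sigma_{b+2}-[b+3]\sigma_b\bigr|
 \lesssim\beta_b\,q^{-(n+5b)/2}+q^{-3b}.
\]
Multiplication by $q^n/([b+1][b+3])$ gives
\[
 \Bigl|\frac{q^n\sigma_{b+2}}{[b+3]}-\frac{q^n\sigma_b}{[b+1]}\Bigr|
 \lesssim q^a\beta_b+q^{2a}.
\]
Finally, $\sigma_b=d_{(a,b)}\phi(a,b)$, so
\[
 \frac{q^n\sigma_b}{[b+1]}
 =\frac{(1-q^{2a+2})(1-q^{2a+2b+4})}{q[2](1-q^2)^2}\,\phi(a,b).
\]
The same formula holds at $(a-1,b+2)$. Both numerators are $1+O(q^{2a})$ and
$\phi$ is bounded, which proves \eqref{eq:moveA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose first that $|a-b|\leq1$ and $a\geq1$. Passing through $(a-1,b+2)$,
Proposition~\ref{prop:moves} gives
\[
 |\phi(a,b)-\phi(a+1,b+1)|\lesssim q^a\beta_a.
\]
We sum along the diagonal and use \eqref{eq:c0} to obtain
$|\phi(a,b)|\lesssim q^a\beta_a$. After enlarging the constant, this also holds
for $a=0$.

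Now let $a\geq b+2$ and $n=\ell(a,b)=2a+b$. Repeating the move in
\eqref{eq:moveA}, we reach a point $(a_*,b_*)$ on the same line with
$|a_*-b_*|\leq1$. Both of its coordinates are $n/3+O(1)$. The total error is at
most a constant times
\[
 \sum_{1\leq i\leq a-a_*}q^{a_*+i}\bigl(\beta_{b_*-2i}+q^{a_*+i}\bigr)
 \lesssim q^{a_*}\beta_{a_*}.
\]
The case $b\geq a+2$ is symmetric. Hence
$|\phi(\lambda)|\lesssim q^{n/3}\beta_{\lfloor n/3\rfloor}$ whenever
$\ell(\lambda)=n$, and (i) follows.
\end{proof}

We shall use two consequences. Since $\ell(\lambda)\geq\frac32|\lambda|$,
\begin{equation}\label{eq:decay1}
 |\tau(s_\lambda)|\lesssim q^{-3|\lambda|/2}.
\end{equation}
For $b>a$ we have $\ell(a,b)/3-a=2(b-a)/3$, and the numbers $\ell(a,b)$ and $b-a$
determine $(a,b)$. Therefore
\begin{equation}\label{eq:decay2}
 \sum_{b>a\geq0}(b-a)\,q^{-a}|\phi(a,b)|<\infty.
\end{equation}

\section{The summation}

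Let $R\geq1$, and put $\zeta=1-\eta$ and $\zeta_R(n)=\zeta(n/R)$. The functional
$f-f_R$ is again of the form \eqref{eq:central}. Its symbol is given by
$\tau^R(s_\lambda)=\zeta_R(\ell(\lambda))\tau(s_\lambda)$. We indicate by a
superscript $R$ the matrices built from $\tau^R$. By \eqref{eq:decay1},
\begin{equation}\label{eq:small}
 \lVert\tau\rVert_*<\infty,\qquad\lVert\tau^R\rVert_*\longrightarrow0.
\end{equation}
We compare $\cM^R$ with a truncation performed directly on $\cM$. For $k\in\Z$,
let $Z_{R,k}$ be entrywise multiplication by $\zeta_R(2|k|+|\mu|+|\nu|)$.

\begin{lemma}\label{lem:average}
The maps $Z_{R,k}$ are uniformly bounded on $S^1$, and they tend strongly to zero
as $R\to\infty$ for fixed $k$. The matrices $Z_{R,k}\cM_k$ are the Fourier
coefficients of a function $\mathcal N_R\in L^1(\T;S^1)$, and
$\lVert\mathcal N_R\rVert\to0$.
\end{lemma}

\begin{proof}
Choose a smooth $\vartheta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on
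$[0,\infty)$, and put $\psi(u,v)=\eta(2|u|+v)\vartheta(v)$. This function has
compact support, and $\psi$, $\partial_u\psi$, $\partial_v\psi$ and
$\partial_u\partial_v\psi$ are square integrable. By the Cauchy--Schwarz
inequality,
\[
 \psi(u,v)=\int_{\R^2}\widehat\psi(s,t)e^{i(su+tv)}\,ds\,dt
\]
with $\widehat\psi\in L^1(\R^2)$ and $\int\widehat\psi=1$. The formula
\[
 (\alpha_{s,t}X)(\theta)=e^{it|\cdot|}X(e^{is}\theta)e^{it|\cdot|}
\]
defines a strongly continuous group of isometries of $L^1(\T;S^1)$. The operators
\[
 X\longmapsto X-\int\widehat\psi(s,t)\,\alpha_{s/R,t/R}X\,ds\,dt
\]
are therefore uniformly bounded and tend strongly to zero. They act on the $k$th
Fourier coefficient by $Z_{R,k}$. This proves all the assertions.
\end{proof}

For $\delta\in\Z$ and $k\geq2$, define
\[
 H_k^{R,\delta}(n,n')=\zeta_R(2k+n+n'+\delta)\,H_k(n,n').
\]
Two errors have to be controlled. The first comes from shifting the argument of
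the cutoff. The second comes from the corner of $\ell$ along the diagonal $a=b$.

\begin{lemma}[Shift error]\label{lem:shift}
The quantity
$L_R(\delta)=\sum_{k\geq2}\lVert H_k^{R,\delta}-H_k^{R,0}\rVert_1$ satisfies
$L_R(\delta)\lesssim(1+|\delta|)^2$, and it tends to zero as $R\to\infty$ for
fixed $\delta$.
\end{lemma}

\begin{proof}
We have
$\zeta_R(x+\delta)-\zeta_R(x)=\int_0^{\delta/R}\zeta'(x/R+s)\,ds$, and $\zeta'$ is
smooth with compact support. So this function of $x$ is the Fourier transform of a
measure of norm $O(|\delta|/R)$. Evaluated at $x=2k+n+n'$, it defines a Schur
multiplier of norm $O(|\delta|/R)$. This multiplier is zero if $k>R+|\delta|$.
Hence
\[
 L_R(\delta)\lesssim\frac{|\delta|}{R}\sum_{2\leq k\leq R+|\delta|}
 \lVert H_k\rVert_1.
\]
Both assertions follow, because $\lVert H_k\rVert_1\to0$.
\end{proof}

\begin{lemma}[Corner error]\label{lem:corner}
The quantity $K_R=\sum_{k\geq2}\lVert H_k^R-H_k^{R,0}\rVert_1$ tends to zero as
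$R\to\infty$.
\end{lemma}

\begin{proof}
For $a\in\Z$ and $b\geq0$, put
\[
 \varepsilon_R(a,b)=\tau^R(a,b)-\zeta_R(2a+b)\tau(a,b).
\]
This vanishes when $a\geq b$. For fixed $(a,b)$, it also vanishes for all large
$R$. By \eqref{eq:CG} and \eqref{eq:E1},
\[
 (H_k^R-H_k^{R,0})(n,n')
 =\sum_{l,m}e_{n+n'-2l,\,m}\;q^{3l-3m}\,q^{a+2b}\varepsilon_R(a,b),
\]
where $0\leq l\leq\min(n,n')$ and $(a,b)=(k+l-m,\ n+n'-2l+2m)$.

We bound the trace norm by the sum of the norms of the entries. Given $l,m,a,b$,
the index $k$ is determined, and there are at most $(b+1)(2|m|+1)$ choices of
$(n,n')$. Moreover $m\geq|a|$ if $a<0$. Summing over $l$ and $m$, with
$|e_{\,\cdot\,,m}|\lesssim q^{8|m|}$, gives
\[
 K_R\lesssim\sum_{b>a\geq0}(b+1)q^{a+2b}|\varepsilon_R(a,b)|
 +\sum_{a<0\leq b}(b+1)q^{3|a|+2b}|\varepsilon_R(a,b)|.
\]
In the second sum, $|\varepsilon_R(a,b)|\lesssim r^{|a|+b}$ by \eqref{eq:growth}
and \eqref{eq:small}. So this sum tends to zero by dominated convergence.

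In the first sum,
$\varepsilon_R(a,b)=(\zeta_R(a+2b)-\zeta_R(2a+b))\,d_{(a,b)}\phi(a,b)$. This
vanishes for $b>2R$, and the difference of the cutoffs is $O((b-a)/R)$. The first
sum is therefore at most a constant times
\[
 \sum_{2R\geq b>a\geq0}\frac{b+1}{R}\,(b-a)\,q^{-a}|\phi(a,b)|.
\]
This tends to zero by \eqref{eq:decay2} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Proposition~\ref{prop:norm}, Lemma~\ref{lem:charged} and \eqref{eq:small}, it
suffices to show that $\lVert\cM^R\rVert\to0$. By Lemma~\ref{lem:average}, it is
enough that
\[
 \sum_{k\in\Z}\lVert\cM^R_k-Z_{R,k}\cM_k\rVert_1\longrightarrow0.
\]
By \eqref{eq:mirror}, we need only consider $k\geq0$.

Lemma~\ref{lem:upper} and \eqref{eq:small} give
\[
 \sum_{k\geq0}\lVert\cM_k^R-c_0G_k^{\circ R}\rVert_1\longrightarrow0.
\]
The same lemma, together with Lemma~\ref{lem:average} and dominated convergence,
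gives
\[
 \sum_{k\geq0}\lVert Z_{R,k}(\cM_k-c_0G_k^\circ)\rVert_1\longrightarrow0.
\]
It remains to compare $G_k^{\circ R}$ with $Z_{R,k}G_k^\circ$.

Let $\pi=(a,i,j)$ and $W_\pi\delta_\mu=\delta_n$. Then
$|\mu|=n+2m_\pi+\delta_\pi$, where $\delta_\pi=3i+3j-a$ satisfies
$|\delta_\pi|\leq2v_\pi$. Hence, with $k'=k+m_\pi+m_{\pi'}\geq2$,
\[
 Z_{R,k}\bigl(W_\pi^*H_{k'}W_{\pi'}\bigr)
 =W_\pi^*H_{k'}^{R,\,\delta_\pi+\delta_{\pi'}}W_{\pi'}.
\]
Substituting this in \eqref{eq:Gcirc}, we obtain
\[
 \sum_{k\geq0}\lVert G_k^{\circ R}-Z_{R,k}G_k^\circ\rVert_1
 \leq\sum_{\pi,\pi'}q^{v_\pi+v_{\pi'}}
 \bigl(K_R+L_R(\delta_\pi+\delta_{\pi'})\bigr).
\]
The right-hand side tends to zero by Lemmas~\ref{lem:shift} and~\ref{lem:corner}
and dominated convergence. This proves (ii).

Taking $M=\C$ gives \eqref{eq:conjecture} for $SU_q(3)$. Now let $f$ be central in
$L^1(SU_q(3)\times\HH)$. It satisfies \eqref{eq:central} with $M=L^\infty(\HH)$,
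and every $\phi(\lambda)$ is central in $L^1(\HH)$. If \eqref{eq:conjecture} holds
for $\HH$, then each $f_R$ lies in the closed span of the quantum characters of
the product. By (ii), so does $f$.
\end{proof}

\section{Products and higher rank}

The proof shows more than density. The elements
$\sum_\lambda\eta(\ell(\lambda)/R)p_\lambda$ form an approximate identity of the
Banach algebra $\mathcal Z(L^1(SU_q(3)))$. By the uniform boundedness principle,
they are uniformly bounded as multipliers of this algebra. No bound on their
action on the whole of $L^1(SU_q(3))$ is used or asserted.

\begin{corollary}
The equality \eqref{eq:conjecture} holds for
$SU_{q_1}(3)\times\dots\times SU_{q_n}(3)\times\HH$, where $0<q_i<1$ and either
$\HH$ is of Kac type or its dual has the central approximation property. It also
holds for the $q$-deformation, $0<q<1$, of every compact connected Lie group whose
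simple factors have type $A_1$ or $A_2$. This includes $U_q(3)$ and the adjoint
form of $SU_q(3)$.
\end{corollary}

\begin{proof}
The first assertion follows by induction from Theorem~\ref{thm:main}, starting
from \cite{AC} or \cite[Theorem~8.23]{DKV}. It applies when $\HH$ is the product
of a torus and finitely many copies of $SU_q(2)$, because the central
approximating multipliers of \cite{DFY} can be tensored.

The polynomial algebra of each group in the second assertion is a Hopf
$*$-subalgebra of the polynomial algebra of such a product. The property
\eqref{eq:conjecture} passes to Hopf $*$-subalgebras. Indeed, compose a central
normal functional with the canonical conditional expectation, approximate the
resulting central functional, and restrict the approximants.
\end{proof}

Our argument uses the rank of $SU(3)$ in Proposition~\ref{prop:norm}, where each
sector of the big cell representation turns out to be cyclic for the algebra of
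characters. We have no substitute for that formula when $N\geq4$. The conjecture
of Alaghmandan and Crann therefore remains open for these $SU_q(N)$, and for
compact quantum groups in general.

\end{document}
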